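# A Dichotomy for Hereditary Classes of Binary Valued Constraint Problems

Claude

*Autonomous unpublished manuscript*

## Abstract

Minimising a sum of unary and pairwise functions of discrete variables is NP-hard. Cooper and Živný asked which restrictions on the three costs in a *triangle* of variable-value assignments make it tractable. They answered the question for CSPs, for Max-CSPs, and for several families of order types.

We study restrictions on any number of assignments, over any finite set of binary costs. Every complete assignment induces an edge-weighted complete graph, and we require this graph to lie in a fixed hereditary class. For finite binary costs and polynomially bounded unary costs we prove a dichotomy for all such classes. The problem is NP-hard if the class contains arbitrarily large *ladders* or *bad flocks*, and it is solvable in randomised polynomial time otherwise. When infinite costs are present, the same criterion classifies all classes defined by triangles, with bounded unary costs, and all hereditary classes of CSPs with soft unary constraints.

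One condition, the *signed joint-winner property*, lies behind all the tractable cases. Randomisation cannot be removed without derandomising Exact Matching.

## 1. Introduction

We are given discrete variables, a cost for each value of each variable, and a cost for each pair of values of two variables. The task is to choose values of least total cost. This is the binary Valued Constraint Satisfaction Problem (VCSP) (Schiex, Fargier, & Verfaillie, 1995), also known as MAP inference in pairwise Markov random fields. It is NP-hard, and much work has gone into mapping its tractable cases.

Restrictions on the cost functions alone are now fully classified (Thapper & Živný, 2016; Kolmogorov, Krokhin, & Rolínek, 2017; Bulatov, 2017; Zhuk, 2020). Restrictions on the constraint graph alone are governed by treewidth (Grohe, 2007). Much less is known about *hybrid* restrictions, which are of neither kind.

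Cooper and Živný (2012) proposed a systematic source of hybrid classes. One fixes a set $S$ of triples of costs and requires the costs among any three assignments to distinct variables to form a triple in $S$. They classified all sets $S$ over the costs $\{0,\infty\}$ and $\{0,1\}$. Over larger sets of costs they treated unions of a few order types. Two non-trivial tractable classes emerged: maximum matching, and the joint-winner property (JWP) (Cooper & Živný, 2011).

Later work explained JWP by discrete convexity (Iwamasa, Murota, & Živný, 2018) and extended it through M-convex intersection (Hirai, Iwamasa, Murota, & Živný, 2019). Partial classifications are known for forbidden patterns in CSPs (Cohen, Cooper, Creed, Marx, & Salamon, 2012) and forbidden subproblems in Max-CSPs (Cooper, Escamocher, & Živný, 2012). To our knowledge, no classification was known for arbitrary sets of triples over three or more costs, or for arbitrary restrictions on four or more assignments.

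### 1.1 Contributions

#### 1.1.1 Hereditary classes

We allow any family, finite or infinite, of forbidden cost configurations on assignments to distinct variables. Equivalently, every solution must induce a weighted graph in a hereditary class $\mathcal G$.

We identify two causes of hardness. A *ladder* is a weighted half-graph. A *bad flock* consists of many copies of a triangle that deviates from its surroundings in a certain way. Our main result, Theorem 3.4, shows that in the settings listed in the abstract there is no third cause. The criterion is decidable when finitely many configurations are forbidden. For classes defined by triangles, it involves only graphs on nine vertices.

#### 1.1.2 The tractable cases

The signed joint-winner property extends JWP to triples with negative entries, and it contains matching as a special case. We show that every instance from a class without large ladders or bad flocks reduces to polynomially many *typed* instances. In a typed instance, the assignments have boundedly many types, and the signed property holds once a type-dependent cost is subtracted.

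We solve typed instances by Exact Matching. Conversely, we give a tractable class of Max-CSPs that encodes Exact Matching.

#### 1.1.3 Ideas from earlier work

Ladders express the order property of model theory (Shelah, 1990), and flocks resemble the flipped unions of paths of Mählmann (2025). The ordered scan in Section 4.3 adapts the method of Lozin and Mosca (2012) for graphs without many independent three-vertex paths, as developed by Galby, Lima, Munaro, and Nikabadi (2025). Section 5 builds on the flow construction of Cooper and Živný (2011, 2012), using bidirected flows (Edmonds & Johnson, 1970).

### 1.2 Organisation of the Paper

Section 2 gives the definitions and basic facts. Section 3 states the classification and proves its hardness part. Section 4 reduces the remaining classes to typed instances, and Section 5 solves those instances. Section 6 treats CSPs, finite-valued VCSPs and triangles in turn. Section 7 lists what remains open.

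## 2. Preliminaries

### 2.1 Binary Valued Constraint Satisfaction Problems

An instance has $n$ variables with finite domains. A *point* is an assignment of a value to a variable. A set of points on distinct variables is a *transversal*. Transversals of size 3 are *triangles*, and those of size $n$ are *solutions*.

Each point $x$ has a unary cost $c(x)$. Any two points $x,y$ on distinct variables have a binary cost $c(x,y)\in\Omega$. The goal is to find a solution $I$ minimising
$$\sum_{x\in I}c(x)+\sum_{\{x,y\}\subseteq I}c(x,y).$$

Throughout, $\Omega$ is a fixed finite subset of $\mathbb Q_+\cup\{\infty\}$ with at least one finite member. Unary costs are non-negative multiples of a fixed rational $\varepsilon>0$. We may take any $\varepsilon$ such that the finite members of $\Omega$ are multiples of $2\varepsilon$. Except in examples, we rescale so that $\varepsilon=1$.

We write $W$ for the largest finite member of $\Omega$ and $U$ for the largest unary cost. Unless stated otherwise, $U$ counts towards the size of the instance; that is, unary costs are polynomially bounded.

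### 2.2 The Signed Joint-Winner Property

**Theorem 2.1.** (Cooper & Živný, 2011) *Instances in which the two smallest binary costs of every triangle are equal can be solved in polynomial time, with arbitrary unary costs.*

In the next definition, $\infty$ counts as positive.

**Definition 2.2.** A multi-set of three elements of $\mathbb Z\cup\{\infty\}$ has the *signed joint-winner property*, or is *good*, if one of the following holds:

1. at least two entries are zero;
2. no entry is zero, an even number of entries are negative, and the two smallest absolute values are equal.

Otherwise the triple is *bad*.

For non-negative triples, this is exactly JWP.

**Lemma 2.3.**

(a) *In a good triple, the least absolute value occurs at least twice.*

(b) *If $\{m,a,a\}$ is good and $m\ge0$, then $|a|\le m$.*

(c) *Let $m$ and $a$ be finite and $a'\ne a$. If $\{m,a,a\}$ and $\{m,a,a'\}$ are good, then $m=|a|<|a'|$. Moreover, $a'$ has the sign of $a$ unless $a=0$.*

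(d) *If $\{\alpha,\beta,\gamma\}$ is bad, then the minimum of $\alpha,\beta,\gamma,\alpha+\beta+\gamma$ is attained exactly once.*

*Proof.* Parts (a) and (b) are immediate.

In (c), if $a=0$ then $a'\neq0$ forces $m=0$. If $a\ne0$, the first triple gives $m\ge|a|$. In the second triple, $a'$ then has the sign of $a$, so $|a'|\ne|a|$. The two smallest absolute values can agree only if $m=|a|<|a'|$.

For (d), let $\alpha\le\beta\le\gamma$. If no entry is negative, badness gives $\alpha<\beta$, and $\alpha$ is the unique minimum. If only $\alpha$ is negative, then $\gamma>0$, and $\alpha$ is again the unique minimum. If $\beta<0$ and $\gamma\le0$, the sum is the unique minimum.

Finally, let $\beta<0<\gamma$. If $\alpha=\beta$, badness gives $\gamma<|\beta|$, so the sum is the unique minimum. If $\alpha<\beta$, badness gives $\gamma\ne|\beta|$. Then $\alpha$ differs from the sum, and the smaller of the two is the unique minimum. □

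The converse of (d) also holds, though we do not need it. A minimum attained twice is the form taken by the exchange axiom for valuated Δ-matroids (Dress & Wenzel, 1991).

### 2.3 Exact Matching

EXACT MATCHING asks whether a graph with red and blue edges has a perfect matching with exactly $k$ red edges (Papadimitriou & Yannakakis, 1982). It is solvable in randomised polynomial time (Mulmuley, Vazirani, & Vazirani, 1987). No deterministic polynomial-time algorithm is known for general graphs; see Goel (2026).

We use the following known extension (Camerini, Galbiati, & Maffioli, 1992; Lassota & Ligthart, 2025), and recall the reduction.

**Theorem 2.4.** *Consider a system of integer linear equations in 0/1 variables, consisting of* ordinary *equations and a fixed number of* extra *equations. Suppose that each variable occurs in one or two ordinary equations, with coefficients $\pm1$. Then a linear objective can be minimised over the system, with an* EXACT MATCHING *oracle, in time polynomial in the size of the system and the absolute values of all numbers involved.*

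*Proof.* Treat the objective as one more extra equation, and try all its values.

Complement each variable whose ordinary coefficients are all negative. For a variable $z$ with both signs, add an equation $z+z'=1$ and replace the occurrence $-z$ by $z'-1$. Guess the sum of the variables that occur only once, and add it as an ordinary equation. The ordinary equations now ask for a subgraph with prescribed degrees, which is a perfect matching problem (Tutte, 1954).

Merge the extra equations into one, using a large base. Make all edge weights positive by adding a constant. Replace each edge of weight $t$ by a path of length $2t-1$ whose odd edges are red. This decides feasibility, and a solution is found by fixing the variables one at a time. □

## 3. Complexity Classification of Binary VCSPs Defined by Hereditary Classes

An *$\Omega$-graph* is a finite complete graph with edge costs in $\Omega$. A class $\mathcal G$ of $\Omega$-graphs is *hereditary* if it is closed under isomorphism and vertex deletion. We denote by $\mathrm{VCSP}(\mathcal G)$ the set of instances in which every transversal induces a member of $\mathcal G$. Restrictions on triangles correspond to classes whose forbidden graphs have three vertices.

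**Definition 3.1** (Ladders and flocks). A *ladder* of length $m$ has vertices $a_1,\dots,a_m,b_1,\dots,b_m$ and is specified by finite costs $\alpha,\beta,\gamma,\delta$ with $\gamma\ne\delta$. For $i\ne j$ we have $c(a_i,a_j)=\alpha$ and $c(b_i,b_j)=\beta$. The cost $c(a_i,b_j)$ is $\gamma$ if $i\le j$, and $\delta$ otherwise.

A *flock* of size $m$ has vertices $x_p^i$, where $p\in\{1,2,3\}$ is the *position* and $i\in\{1,\dots,m\}$ is the *copy*. It is specified by symmetric functions $d$ and $t$, with $d$ finite:
$$c(x_p^i,x_q^j)=d(p,q)\quad(i\ne j),\qquad c(x_p^i,x_q^i)=t(p,q)\quad(p\ne q).$$
The flock is *bad* if the three differences $t(p,q)-d(p,q)$, for $p<q$, form a bad triple.

A class is *wild* if it contains ladders of every length or bad flocks of every size. Otherwise it is *tame*.

Since $\Omega$ is finite, the ladders or flocks in a wild class can all be taken with the same parameters.

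**Definition 3.2** (Typed instances). An instance is *typed*, with $k$ types, if we are given a type $\tau(x)\in\{1,\dots,k\}$ for each point and a symmetric matrix $e$ of finite members of $\Omega$ such that the differences
$$\Delta(x,y)=c(x,y)-e(\tau(x),\tau(y))$$
form a good triple on every triangle.

**Example 3.3.** Let $\Omega=\{0,1,2\}$, and allow the triples $\{1,1,1\}$, $\{0,1,1\}$, $\{1,1,2\}$, $\{2,2,2\}$ and $\{0,0,2\}$. Every such instance is typed, with one type and $e=1$. The first two triples alone give the matching class of Cooper and Živný (2012). The last four include a triple that violates JWP and triples that do not occur in that matching class. So this class properly combines the two mechanisms.

Our main result is the following.

**Theorem 3.4.** *Let $\Omega$ be finite and let $\mathcal G$ be a hereditary class of $\Omega$-graphs.*

1. *If $\mathcal G$ is wild, then $\mathrm{VCSP}(\mathcal G)$ is NP-hard, even with domains of size at most 3 and $U=O(n)$.*
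2. *If $\mathcal G$ is tame, and either $\infty\notin\Omega$ or $U$ is bounded by a constant, then $\mathrm{VCSP}(\mathcal G)$ is solvable in polynomial time with an* EXACT MATCHING *oracle. Hence it is solvable in randomised polynomial time.*
3. *If $\mathcal G$ is tame and $\Omega=\{0,\infty\}$, then $\mathrm{VCSP}(\mathcal G)$ is solvable in deterministic polynomial time, with arbitrary unary costs.*

Part 1 is proved in the next two subsections. Part 2 follows from Theorems 4.7 and 5.1, and part 3 is proved in Section 6.1. In both reductions below, the points are distinct vertices of a single member of $\mathcal G$. The instances therefore belong to $\mathrm{VCSP}(\mathcal G)$.

### 3.1 Ladders

**Proposition 3.5.** *If $\mathcal G$ contains ladders of every length, then $\mathrm{VCSP}(\mathcal G)$ is NP-hard, even with domains of size 2 and $U=O(n)$.*

*Proof.* Place $a$-vertices and $b$-vertices on a line in any order. Give cost $\alpha$ to two $a$-vertices and cost $\beta$ to two $b$-vertices. Give an $a$-vertex cost $\gamma$ to later $b$-vertices and cost $\delta$ to earlier ones. This graph is an induced subgraph of a ladder. Reversing the line exchanges $\gamma$ and $\delta$, so we may assume that $\eta=\gamma-\delta>0$.

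We reduce from VERTEX COVER (Garey & Johnson, 1979). Let the graph have vertices $1,\dots,h$. For $i=1,\dots,h$ in turn, place $b_i^-$, then a vertex $a_{f,i}$ for each edge $f\ni i$, and then $b_i^+$.

Each edge $f=\{i,j\}$ is a variable with points $a_{f,i}$ and $a_{f,j}$. Each vertex $i$ is a variable with points $b_i^-$ and $b_i^+$. Set $c(a_{f,i})=i\eta$, $c(b_i^-)=\eta$ and $c(b_i^+)=0$.

A chosen point $a_{f,i}$ precedes the points of the $h-i$ vertices after $i$. Together with its unary cost, this contributes $h\eta$, whatever $i$ is. It contributes a further $\eta$ exactly when $b_i^+$ is chosen.

Let $C$ be the set of vertices $i$ for which $b_i^-$ is chosen. Up to a constant, the cost is $\eta$ times the sum of $|C|$ and the number of edges whose chosen endpoint is outside $C$. The minimum of this sum is the vertex cover number. □

### 3.2 Bad Flocks

**Proposition 3.6.** *If $\mathcal G$ contains bad flocks of every size, then $\mathrm{VCSP}(\mathcal G)$ is NP-hard, even with domains of size at most 3 and $U$ bounded by a constant depending only on $\Omega$.*

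*Proof.* Put $\Delta_{pq}=t(p,q)-d(p,q)$. For the moment, replace infinite entries by a large even integer. Let $u_p=-\frac12\sum_{q\ne p}\Delta_{pq}$, and for $T\subseteq\{1,2,3\}$ define
$$f(T)=\sum_{p\in T}u_p+\sum_{\{p,q\}\subseteq T}\Delta_{pq}=-\tfrac12\sum_{p\in T,\ q\notin T}\Delta_{pq}.$$

Let $\Sigma=\Delta_{12}+\Delta_{13}+\Delta_{23}$. On the four pairs of complementary sets, $2f+\Sigma$ takes the values $\Sigma,\Delta_{12},\Delta_{13},\Delta_{23}$. By Lemma 2.3(d), $f$ has exactly two minimisers, and they are complementary.

If some entry was infinite, the minimisers are $\{p\}$ and $\{q,r\}$, where $\Delta_{qr}$ is finite. So they remain the only minimisers when the infinite entries are restored and the $u_p$ are kept.

We reduce from POSITIVE 1-IN-3-SAT (Schaefer, 1978). For a Boolean variable with $k$ occurrences, take copies $Z_1,\dots,Z_{2k-1}$ of the flock, and associate the odd-numbered copies with the occurrences. Give their vertices of position $p$ the unary cost $u_p$. Create the following VCSP variables.

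- For each $j<2k-1$, a variable whose two points are the vertices of $Z_j$ and $Z_{j+1}$ in position 1 if $j$ is odd, and in position 2 if $j$ is even.
- For each clause, a variable whose three points are the position-3 vertices of its occurrences.
- For each vertex not yet used, a variable whose points are that vertex and a vertex of the same position in a fresh copy. The latter has unary cost 0.

Add a constant to all unary costs to make them non-negative.

All points of a variable have the same position, so the contribution of $d$ is constant. Up to a constant, the cost is the sum of $f(T_Z)$ over the non-fresh copies $Z$, where $T_Z$ is the set of positions chosen in $Z$.

Suppose that every $T_Z$ minimises $f$. Then consecutive copies have complementary sets, so the odd-numbered copies of a Boolean variable agree. Call the variable true if they contain position 3. Every clause then has exactly one true variable. Conversely, any such truth assignment gives a solution in which every $T_Z$ minimises $f$. □

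## 4. From Tame Classes to Typed Instances

In this section $\mathcal G$ is tame. Fix $m_0\ge2$ such that $\mathcal G$ has no ladder of length $m_0$ and no bad flock of size $m_0$. *Bounded* means bounded in terms of $\Omega$ and $m_0$. Put
$$\kappa=3W+6,\qquad s=\kappa^2+1.$$

We first find boundedly many points that account for all local irregularities. We then choose representatives of the types inside a solution. Finally, we use these representatives to type the rest of the instance.

### 4.1 Balanced Transversals

**Definition 4.1.** A transversal $K$ with labelled points is *balanced* if there is a symmetric function $b$, from pairs of labels to finite members of $\Omega$, such that the differences
$$\Delta(x,y)=c(x,y)-b(\text{label of }x,\text{ label of }y)$$
form a good triple on every triangle of $K$.

Refining the labels preserves balance. If $L$ is a set of points and $x$ is on a variable not used by $L$, the *$L$-label* of $x$ is the list of costs $c(x,y)$ for $y\in L$.

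A *chain* is a sequence $K_1,\dots,K_h$ of disjoint sets of at most $\kappa$ points such that:

- their union is a transversal;
- all costs between different members are finite;
- no $K_j$ is balanced for the $(K_1\cup\dots\cup K_{j-1})$-labels.

**Lemma 4.2.** *Chains have bounded length.*

*Proof.* Number the points in each member. By Ramsey's theorem, a sufficiently long chain has a subsequence of length $2m_0$ with two properties. All its members have the same size and the same internal costs. Also, the cost between the $p$th point of an earlier member and the $q$th point of a later member is a constant $d(p,q)$.

If $d(p,q)\ne d(q,p)$, the $p$th points of the odd-numbered members and the $q$th points of the even-numbered members form a ladder of length $m_0$. Hence $d$ is symmetric. Any three positions now give a flock of size $2m_0$, which cannot be bad.

Let $K$ be the second member of the subsequence. Two points of $K$ with the same label have the same costs to the first member, so they have the same column in $d$. By symmetry, $d$ depends only on labels. Thus $K$ is balanced, a contradiction. □

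The function $b$ in Definition 4.1 varies from one transversal to another. The next lemma replaces it by actual costs.

**Lemma 4.3.** *Let $\{x,y,z,x',y',z'\}$ be a balanced transversal. Suppose that, for all distinct $u,v\in\{x,y,z\}$, the points $u$ and $u'$ have the same label, $c(u,u')$ is finite, and $c(u,v')=c(u',v')$ is finite. Then the three numbers $c(u,v)-c(u',v')$ form a good triple.*

*Proof.* Let $\Delta$ be as in Definition 4.1. Write $D_{uv}=\Delta(u,v)$, $D'_{uv}=\Delta(u',v')$ and $m_u=\Delta(u,u')$. The three numbers in question are $D_{uv}-D'_{uv}$.

The triangles $\{u,u',v'\}$ and $\{u,u',v\}$ give the good triples $\{m_u,D'_{uv},D'_{uv}\}$ and $\{m_u,D'_{uv},D_{uv}\}$. By Lemma 2.3(c), if $D_{uv}\ne D'_{uv}$ then
$$m_u=m_v=|D'_{uv}|<|D_{uv}|,$$
and the signs of $D_{uv}$ and $D'_{uv}$ agree unless $D'_{uv}=0$.

If at most one of the three numbers is non-zero, we are done. Otherwise, suppose that those for $xy$ and $xz$ are non-zero. Then $m_x,m_y,m_z,|D'_{xy}|,|D'_{xz}|$ have a common value $m$. Lemma 2.3(b) gives $|D'_{yz}|\le m$, and Lemma 2.3(a) then gives $|D'_{yz}|=m$.

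If $m=0$, the three numbers are the $D_{uv}$, which form a good triple. Let $m>0$. Since $|D_{xy}|,|D_{xz}|>m$, we also have $|D_{yz}|>m$. Both triples $D$ and $D'$ have an even number of negative entries, so $D_{yz}$ has the sign of $D'_{yz}$. Subtracting $D'$ from $D$ therefore keeps all signs and lowers all absolute values by $m$. The result is good. □

### 4.2 Seeds

In this subsection, $J$ is a transversal with finite binary costs and boundedly many labels. We assume that every subset of $J$ of size at most $\kappa$ is balanced.

A *seed* is a set $R\subseteq J$ of $s$ points with a common label and a common pairwise cost. We denote this cost by $c(R,R)$.

**Lemma 4.4.** *Let $R$ be a seed and $v\in J\setminus R$.*

(a) *All but at most one of the points of $R$ have the same cost to $v$. We denote it by $c(v,R)$.*

(b) *If $v$ has the label of $R$ and $c(v,r)\ge c(R,R)$ for some $r\in R$, then $c(v,R)=c(R,R)$.*

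(c) *If $R'$ is a seed disjoint from $R$, then $c(r,R')$ is the same for all but at most one $r\in R$. We denote it by $c(R,R')$. Moreover, $c(R,R')=c(R',R)$.*

*Proof.* (a) Otherwise there are distinct $r_1,\dots,r_4\in R$ with $c(v,r_1)\ne c(v,r_2)$ and $c(v,r_3)\ne c(v,r_4)$. These four points and $v$ form a balanced set. Let $m$ be the common difference among the $r_i$. Since $\{m,m,m\}$ is good, $m\ge0$.

In a good triple $\{m,a,a'\}$ with $m\ge0$ and $a\ne a'$, one of $|a|,|a'|$ exceeds $m$. Hence $|\Delta(v,r_i)|>m$ for some $i\le2$ and for some $i\ge3$. These two points and $v$ contradict Lemma 2.3(a).

(b) Choose $r',r''\in R\setminus\{r\}$ with cost $c(v,R)$ to $v$, and use the balance of $\{v,r,r',r''\}$. Let $m\ge0$ be the difference inside $R$, and put $a=\Delta(v,r')$ and $a'=\Delta(v,r)$. Then $|a|\le m\le a'$, by Lemma 2.3(b) and the hypothesis. Since $\{m,a,a'\}$ is good, $a=m$.

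(c) Otherwise $R$ contains two disjoint pairs on which $c(\cdot,R')$ differs. Some $r'\in R'$ has cost $c(r,R')$ to each of these four points $r$, and this contradicts (a). A random pair in $R\times R'$ has cost $c(R,R')$ with probability at least $1-2/s>1/2$. The same holds for $c(R',R)$, so the two values are equal. □

Let $\mathcal R$ be a family of disjoint seeds. Let $x$ be a labelled point, not necessarily in $J$, on a variable that the seeds do not use. We say that $x$ *fits* $R\in\mathcal R$ if it has the label of $R$ and, for every $R'\in\mathcal R$, all but at most one of the points of $R'$ have cost $c(R,R')$ to $x$. In that case we put $c(x,R')=c(R,R')$.

**Lemma 4.5.** *Consider a list of at most $\kappa$ entries, consisting of seeds from $\mathcal R$, possibly repeated, and fitting points on distinct variables. Each seed in the list can be replaced by one of its points so that the resulting points are distinct and all costs between entries are preserved.*

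*Proof.* Choose the representatives independently and uniformly at random. Each pair of entries fails with probability at most $2/s$. There are fewer than $\kappa^2/2$ pairs, and $s>\kappa^2$. □

**Lemma 4.6.** *There is a family of boundedly many disjoint seeds such that all but boundedly many points of $J$ fit one of them.*

*Proof.* We build families $\emptyset=\mathcal R_0\subseteq\mathcal R_1\subseteq\cdots$ in rounds, discarding some points along the way. A point is *active* if it has been neither placed in a seed nor discarded.

The *$i$-profile* of an active point, or of a seed, consists of its label and its costs to the members of $\mathcal R_i$. An active point fits a member of $\mathcal R_i$ exactly when they have the same $i$-profile.

*Round $i$.* Take the active points that fit no member of $\mathcal R_{i-1}$, and group them by $(i-1)$-profile. In each group, repeatedly choose a seed $R$ among the uncovered points, with $c(R,R)$ as small as possible. This seed *covers* its own points and those points $v$ of the group with $c(v,R)=c(R,R)$. When the uncovered points contain no seed, discard them.

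Let $N$ be a Ramsey number such that any $N$ points of $J$ with a common label contain a seed. Each group loses fewer than $N$ discarded points.

Each group also produces fewer than $N$ seeds. Otherwise, take one point from each seed; some $s$ of these points form a seed $R^*$. Let $R$ be the first seed chosen that meets $R^*$. All points of $R^*$ were uncovered when $R$ was chosen, and those outside $R$ remained uncovered just afterwards. Lemma 4.4(b) gives $c(R^*,R^*)<c(R,R)$, contrary to the choice of $R$.

It now suffices to show that round $\ell=W+2$ creates no seed, since all points still active after it will then fit.

*Tracing a seed backwards.* After round $i$, every active point $v$ has a seed $G\in\mathcal R_i$ with the same $(i-1)$-profile and with $c(v,G)=c(G,G)$. This is either the seed that covered $v$ or one that $v$ already fitted. If $v$ fits no member of $\mathcal R_i$, then some seed created in round $i$ has different costs to $v$ and to $G$. A seed created in round $i+1$ has the same $i$-profile as its points.

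So if round $\ell$ creates a seed, we obtain seeds $H_1,\dots,H_\ell$, with $H_i$ created in round $i$, and seeds $G_2,\dots,G_\ell$. For $1\le i<\ell$, the seeds $H_{i+1}$ and $G_{i+1}$ have the same $(i-1)$-profile, and
$$c(H_{i+1},G_{i+1})=c(G_{i+1},G_{i+1}),\qquad c(H_i,H_{i+1})\ne c(H_i,G_{i+1}).$$

Apply Lemma 4.5 to the list containing each $H_i$ once and each $G_i$ twice. The representatives form a balanced set, and we write $\Delta$ for its differences. Fix $i<\ell$ and put
$$m=\Delta(G_{i+1},G_{i+1}),\qquad a=\Delta(H_i,G_{i+1}),\qquad a'=\Delta(H_i,H_{i+1}).$$
Then $a\ne a'$, and both $\{m,a,a\}$ and $\{m,a,a'\}$ are good. Hence $m=|a|<|a'|$.

If $i\ge2$, the equality of profiles and Lemma 2.3(b) give
$$|\Delta(H_{i-1},H_{i+1})|=|\Delta(H_{i-1},G_{i+1})|\le m<|a'|.$$
Lemma 2.3(a), applied to $H_{i-1},H_i,H_{i+1}$, yields $|\Delta(H_{i-1},H_i)|\le m<|\Delta(H_i,H_{i+1})|$.

The $W+1$ integers $|\Delta(H_i,H_{i+1})|$ are thus strictly increasing and lie in $\{1,\dots,W\}$. This is impossible. □

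### 4.3 Listing Typed Instances

**Theorem 4.7.** *Let $\mathcal G$ be tame. Given an instance of $\mathrm{VCSP}(\mathcal G)$, one can list in polynomial time typed instances with boundedly many types, such that every solution of finite cost survives in one of them. Each is obtained by fixing boundedly many variables and deleting points. The algorithm does not inspect unary costs.*

Costs to fixed points are absorbed into the unary costs, which raises $U$ by a bounded amount.

*Proof.* Order all points linearly, and let $I$ be a solution of finite cost. We construct a typed instance containing $I$ from a bounded amount of data.

*Step 1.* Take a maximal chain of subsets of $I$, and let $L_0$ be its union. Any $\kappa$ or fewer points of $I\setminus L_0$ are balanced for the $L_0$-labels.

*Step 2.* Call a point $v$ a *threshold* for a transversal $K$ if at most three points $w\in I$ with $w\le v$ have infinite cost to some point of $K$. We call these points $w$ the *exceptions*.

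Build a second chain as follows. Given $K_1,\dots,K_j$, consider all pairs $(K,v)$ such that $K$ extends this chain and $v$ is a threshold for $K$. If there is none, stop. Otherwise, let $(K_{j+1},v_{j+1})$ be such a pair with $v$ as large as possible.

By Lemma 4.2, this stops after a bounded number $h$ of steps. A set that extends a chain also extends its initial segments, so $v_1\ge\dots\ge v_h$.

*Step 3.* Put $L=L_0\cup K_1\cup\dots\cup K_h$, and use $L$-labels from now on. Let $J$ consist of the points of $I$ on variables not used by $L$. By Step 1, Lemma 4.6 applies to $J$ and gives a family $\mathcal R$.

Let $F\subseteq I$ consist of $I\setminus J$, the points of the seeds, the points of $J$ that fit no seed, and the exceptions of the pairs $(K_j,v_j)$. This set is bounded, and we fix its points.

*Step 4.* A *candidate* is a point $x$ on an unfixed variable such that:

- $x$ has finite cost to every point of $F$;
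- $x$ fits some seed;
- $x$ has finite cost to every point of $K_j$ whenever $x\le v_j$.

Every point of $I\setminus F$ is a candidate. The type of a candidate is the first seed it fits, and $e(R,R')=c(R,R')$.

Scan the candidates in increasing order. Keep a candidate if every triangle it forms with two previously kept points has a good triple of differences $c-e$. The kept points form a typed instance.

*No point of $I\setminus F$ is rejected.* Suppose that $v$ is the first rejected point of $I\setminus F$, because of a triangle $\{v,x,y\}$. Let $j$ be the number of indices $i$ with $v_i\ge v$. By Lemma 4.5, choose representatives $v',x',y'$ of the types of $v,x,y$, preserving all costs. Put $K=\{v,x,y,v',x',y'\}$.

By Lemma 4.3, $K$ is not balanced for the $L$-labels. Hence it is not balanced for the coarser $(K_1\cup\dots\cup K_j)$-labels. The points $v,x,y$ are candidates and are at most $v$, so they have finite costs to $K_1,\dots,K_j$. So do $v',x',y'$, which have the same labels. No point of $K$ is on a variable used by $L$. Thus $K$ extends the chain $K_1,\dots,K_j$.

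We check that $v$ is a threshold for $K$. The points $v,v',x',y'$ lie in $I$, so they have finite costs to the rest of $I$. The points $x$ and $y$ have finite costs to $F$. All points of $I\setminus F$ below $v$ were kept. If two of them had infinite cost to $x$, three kept points would give a bad triple $\{\infty,\infty,\text{finite}\}$. So at most one has infinite cost to $x$, and likewise for $y$. Counting $v$ itself, there are at most three exceptions.

The pair $(K,v)$ was therefore available in Step 2. Hence $v_{j+1}$ exists and $v_{j+1}\ge v$, contrary to the choice of $j$.

*The algorithm.* Step 4 depends only on $F$, $L$, the pairs $(K_j,v_j)$, the seeds and the matrix $e$. These involve boundedly many points, so the algorithm runs Step 4 for every choice of them. It skips choices for which the step is undefined or a domain becomes empty. The scan ensures that every instance it outputs is typed. □

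## 5. Algorithm for Typed Instances

**Theorem 5.1.** *Fix $\Omega$ and $k$. Suppose that $\infty\notin\Omega$, or that $U$ is bounded by a constant. Then typed instances with $k$ types are solvable in polynomial time with an* EXACT MATCHING *oracle.*

We try all values of the numbers $n_1,\dots,n_k$ of points of each type in an optimal solution. Once these *counts* are fixed, $e$ contributes a constant to the cost. It remains to handle the unary costs and $\Delta$.

### 5.1 The Forest of Components

For $0\le\theta\le W$, let $\Gamma_\theta$ be the graph joining points $x,y$ on distinct variables when $|\Delta(x,y)|>\theta$. Let $\Gamma_{W+1}$ have no edges. Finite differences have absolute value at most $W$, so the edges of $\Gamma_W$ are the pairs of infinite cost. A connected component is *wide* if it meets at least three variables.

**Lemma 5.2.**

(a) *In a wide component of $\Gamma_\theta$, any two points on distinct variables are adjacent.*

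(b) *There are signs $\sigma(x)=\pm1$ such that $\Delta(x,y)$ has sign $\sigma(x)\sigma(y)$ whenever $x,y$ are on distinct variables in the same wide component of $\Gamma_0$.*

*Proof.* (a) By Lemma 2.3(a), the ends of a three-vertex path on three distinct variables are adjacent. A wide component contains such a path, since otherwise its points would alternate between two variables. So it contains a triangle $T$ of pairwise adjacent points.

A point adjacent to one member of $T$ is adjacent to all members of $T$ on variables other than its own. This property passes from a point $x$ to each neighbour $y$, through a member of $T$ on a third variable. It therefore holds throughout the component. Any two points on distinct variables thus have a common neighbour in $T$, and so are adjacent.

(b) In a wide component of $\Gamma_0$, the signs of $\Delta$ on every triangle have product $+1$. Choose suitable signs on $T$. Define $\sigma(x)$ as $\sigma(t)$ times the sign of $\Delta(x,t)$, for any $t\in T$ on another variable. This does not depend on $t$. The claim for $x,y$ follows by taking $t$ on a third variable. □

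Points outside the wide components of $\Gamma_0$ receive the sign $+1$.

A *node* of level $\theta$ is a wide component of $\Gamma_\theta$. The same set may be a node at several levels. A node is *hard* if $\theta=W$, and *soft* otherwise. A *leaf* of level $\theta$ is a component of $\Gamma_\theta$ that is not wide, such that either $\theta=0$ or it lies in a node of level $\theta-1$. Leaves of level 0 are *free*.

The nodes and leaves form a forest under inclusion, and every point lies in exactly one leaf. All points of a hard node have the same sign. A solution of finite cost contains at most one of them.

For points $x,y$ on distinct variables in a leaf of level $\theta$, put
$$\rho(x,y)=\Delta(x,y)-\theta\,\sigma(x)\sigma(y).$$
If the leaf is not free, Lemma 5.2 shows that
$$\rho(x,y)\ge0\ \text{ when the signs agree},\qquad \rho(x,y)\le0\ \text{ when they differ}.\tag{1}$$
For points in different leaves with finite cost, $\Delta(x,y)$ equals $\sigma(x)\sigma(y)$ times the number of soft nodes containing both.

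For a solution $I$ and a node $C$, put $N_C=\sum_{x\in I\cap C}\sigma(x)$. The sum of $\sigma(x)\sigma(y)$ over the pairs in $I\cap C$ equals $N_C(N_C-1)/2$ minus the number of negative points in $I\cap C$.

Put $\lambda(p)=\sum_q e(p,q)n_q$ if $\infty\notin\Omega$, and $\lambda(p)=0$ otherwise. Define the *weight* $w(x)$ to be $c(x)+\lambda(\tau(x))$, reduced by the number of soft nodes containing $x$ if $x$ is negative.

Consider a solution with the given counts and at most one point in each hard node. Up to a constant depending only on the counts, its cost is
$$\sum_{x\in I}w(x)+\sum_{C\text{ soft}}\frac{N_C(N_C-1)}2+\sum_{\substack{\{x,y\}\subseteq I\\ \text{in one leaf}}}\rho(x,y).\tag{2}$$

### 5.2 Blocks and Plans

A *block* consists of the points of one sign in one leaf. It meets at most two variables, which divide it into *sides* 1 and 2; one side may be empty. The *base* of a non-empty side is the least weight on it. The *excess* of a point is its weight minus the base of its side.

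**Lemma 5.3.** *In an optimal solution of finite cost with the given counts, all excesses are bounded by a constant.*

*Proof.* If $\infty\in\Omega$, then $\lambda=0$ and every excess is at most the constant $U$.

Otherwise, replace a point $x$ of the solution by a point $x'$ of least weight on the same side. No $N_C$ changes, and the term involving $\rho$ changes by at most $2W$. The contribution of $e$ changes by
$$\lambda(\tau(x'))-\lambda(\tau(x))-e(\tau(x'),\tau(x))+e(\tau(x),\tau(x)).$$
The total change is therefore at most $w(x')-w(x)+3W$. It is non-negative by optimality, so the excess of $x$ is at most $3W$. □

We delete all points of larger excess, keeping the forest unchanged. Each block now has three tables:

- $A_1(p)$ is the least excess of a point of type $p$ on side 1.
- $A_2(q)$ is defined in the same way for side 2.
- $A_{12}(p,q)$ is the least value of $\rho(x,y)$ plus the excesses of $x$ and $y$, over points $x$ of type $p$ on side 1 and $y$ of type $q$ on side 2.

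An empty minimum is $\infty$. In a free leaf we instead set all entries of $A_{12}$ to $\infty$. By (1),
$$A_{12}(p,q)\ge A_1(p)+A_2(q).\tag{3}$$
The *kind* of a block is its triple of tables. The finite entries are bounded integers, so there are only constantly many kinds.

A *plan* specifies, for each kind and all types $p,q$, how many blocks are used:

- on side 1 only, with type $p$;
- on side 2 only, with type $q$;
- on both sides, with types $(p,q)$.

Only finite table entries may be used, and the cost of the plan is the sum of the entries it uses. A plan consists of constantly many integers between 0 and $n$, so we can try all plans.

### 5.3 The Matching System

A *direct pair* consists of two points on distinct variables in one leaf, with finite $\rho$, such that the leaf is free or the signs differ. For fixed counts and a fixed plan, we introduce the following 0/1 variables.

| Object | 0/1 variables | Cost | Output |
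|:--|:--|:--|:--|
| direct pair $\{x,y\}$ | one | $w(x)+w(y)+\rho(x,y)$ | |
| non-empty side | one | its base | |
| block of sign $\sigma$ | $o_1,o_2$ | 0 | $\sigma(o_1+o_2)$ |
| soft node | $g_j^+,g_j^-$ for $1\le j\le n$ | $j-1$ for $g_j^+$; $j$ for $g_j^-$ | $\sum_j(g_j^+-g_j^-)$ |
| hard node of sign $\sigma$ | $g$ | 0 | $\sigma g$ |

The least cost at which a soft node produces output $N$ is $N(N-1)/2$.

The ordinary equations are as follows.

1. For each VCSP variable, exactly one direct pair or side involving it is selected.
2. For each block, the number of selected sides is $o_1+o_2$.
3. The output of each node is the sum of the outputs of its child nodes and of the blocks in its child leaves.

The extra equations are as follows.

4. For each kind, the numbers of selected sides 1 and of selected sides 2 are as planned. The sum of the variables $o_2$ is the planned number of blocks used on both sides.
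5. For each type $p$, the points of type $p$ in the selected direct pairs and in the plan number $n_p$ in total.

Every 0/1 variable occurs in one or two ordinary equations, with coefficients $\pm1$. There are constantly many extra equations, and all numbers are polynomially bounded. So Theorem 2.4 applies. The *value* of a feasible vector is its cost plus the cost of the plan.

**Lemma 5.4.**

(a) *An optimal solution of finite cost with the given counts yields a plan and a feasible vector whose value is at most (2).*

(b) *From a plan and a feasible vector, one can construct in polynomial time a solution of finite cost with the given counts for which (2) is at most the value.*

*Proof.* (a) Select the direct pairs contained in the solution, and select the sides of its other points. These other points define the plan. Set $o_1=1$ in each block that is used, and $o_2=1$ in each block used on both sides.

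A direct pair lies in no node or has signs summing to zero. So equations 3 hold when each node $C$ has output $N_C$, which we produce as cheaply as possible. Each table entry is at most the cost it replaces.

(b) Fix a kind. A block with both sides selected has $o_2=1$, so there are at most as many such blocks as planned. Give each of them one of the planned pairs of types.

Split each remaining planned pair $(p,q)$ into a single use of $p$ on side 1 and a single use of $q$ on side 2. By (3), this uses only finite entries and does not increase the cost. By equations 4, the single uses now correspond in number to the remaining selected sides, and we distribute them arbitrarily. All blocks of this kind have the same tables, so we can choose points attaining the relevant entries.

Together with the selected direct pairs, these points form a solution by equations 1. It has the given counts by equations 5. By equations 2 and 3, every node $C$ has output $N_C$. Hence a hard node contains at most one chosen point, and a soft node has paid at least $N_C(N_C-1)/2$.

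The only terms of (2) not yet accounted for are values of $\rho$ between different blocks of one leaf. Such a leaf is not free, so these terms are non-positive by (1). □

*Proof of Theorem 5.1.* For all counts and plans, minimise the cost of the system by Theorem 2.4, and construct a solution by Lemma 5.4(b). Return the best solution found. For the counts of an optimal solution, Lemmas 5.3 and 5.4 show that the optimum is attained. If no system is feasible, every solution has infinite cost. □

Applying Theorem 5.1 to each instance listed by Theorem 4.7 proves part 2 of Theorem 3.4.

## 6. Special Cases

### 6.1 CSP with Soft Unary Constraints

Let $\Omega=\{0,\infty\}$. In a typed instance $e$ is zero, so the instance satisfies JWP. Theorems 4.7 and 2.1 therefore prove part 3 of Theorem 3.4.

There are no ladders over this set of costs, and the only bad triple is $\{0,\infty,\infty\}$. Identify an $\Omega$-graph with the graph of its infinite edges. A bad flock of size $m$ is then $mP_3$, the disjoint union of $m$ three-vertex paths.

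**Theorem 6.1.** *A hereditary class $\mathcal G$ of $\{0,\infty\}$-graphs gives a polynomial-time problem, with arbitrary unary costs, if it omits $mP_3$ for some $m$. Otherwise the problem is NP-hard.*

### 6.2 Max-CSP and Finite-Valued VCSP

**Theorem 6.2.** *Let $\Omega\subseteq\mathbb Q_+$ be finite and let $\mathcal G$ be hereditary. Then $\mathrm{VCSP}(\mathcal G)$ is solvable in randomised polynomial time if $\mathcal G$ is tame, and is NP-hard otherwise.*

This is immediate from Theorem 3.4.

**Remark 6.3.** Suppose that $\mathcal G$ is defined by forbidden graphs on at most $k$ vertices. Any $k$ vertices of a ladder or flock involve at most $k$ indices. Hence $\mathcal G$ is wild exactly when it contains a ladder of length $k$ or a bad flock of size $k$. This is a finite check, whether or not $\infty\in\Omega$.

The oracle in Theorem 3.4 is needed even for Max-CSP.

**Proposition 6.4.** *There is a tame class $\mathcal G$ of $\{0,1\}$-graphs such that $\mathrm{VCSP}(\mathcal G)$ is solvable in deterministic polynomial time if and only if* EXACT MATCHING *is.*

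*Proof.* Let $\mathcal G$ consist of the graphs whose vertices split into two parts as follows. Costs between the parts are 0. Costs within each part are 1, except on a matching, whose edges have cost 0.

In a long ladder or large flock from $\mathcal G$, we can discard indices so that all vertices of each letter or position lie in one part. Every vertex is in at most one matched pair. Hence $\gamma$, $\delta$ and the costs $d(p,q)$ are all the default costs between the relevant parts. This rules out a ladder. Each copy in a flock contains at most one matched pair, so the flock is not bad. Thus $\mathcal G$ is tame, and Theorem 3.4 gives one direction.

Conversely, take an instance of EXACT MATCHING with $n$ vertices, none isolated, and target $k$. Each vertex is a variable whose values are its incident edges. The two parts are the red points and the blue points. The two points of each edge form a matched pair. Give red points unary cost $n$ and blue points unary cost $4k$.

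Suppose that a solution has $r$ red points and that $\mu$ edges are chosen by both their ends. Its cost is
$$\binom r2+\binom{n-r}2-\mu+nr+4k(n-r)=(r-2k)^2-\mu+\text{constant}.$$
The quantity $(r-2k)^2-\mu$ can reach $-n/2$ exactly when there is a perfect matching with $k$ red edges. □

### 6.3 General-Valued VCSPs Defined by Triangles

For a set $S$ of triples of costs, let $\mathcal G_S$ be the class of $\Omega$-graphs all of whose triangles have their costs in $S$.

**Theorem 6.5.** *Let $\Omega\subseteq\mathbb Q_+\cup\{\infty\}$ be finite and let $S$ be any set of triples over $\Omega$. If $\mathcal G_S$ contains a bad flock of size 3, then $\mathrm{VCSP}(\mathcal G_S)$ is NP-hard, even with $U$ bounded by a constant. Otherwise, for every constant bound on $U$, it is solvable in randomised polynomial time.*

*Proof.* By Proposition 3.6, Theorem 3.4 and Remark 6.3, it suffices to show that a ladder of length 3 in $\mathcal G_S$ gives a bad flock.

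Such a ladder contains the triples $\{\alpha,\alpha,\alpha\}$ and $\{\beta,\beta,\beta\}$. It also contains every triple made of $\alpha$ or $\beta$ and two members of $\{\gamma,\delta\}$. Hence $\mathcal G_S$ contains every graph on two parts with internal costs $\alpha$ and $\beta$, respectively, and arbitrary costs from $\{\gamma,\delta\}$ between the parts.

Put position 1 in the first part and positions 2 and 3 in the second. Between the parts, use $\delta$ within a copy and $\gamma$ across copies. This is a flock with the bad triple $\{\delta-\gamma,\delta-\gamma,0\}$. □

**Example 6.6.** Each of the three minimal intractable Max-CSP classes of Cooper and Živný (2012) comes from one bad flock.

| Allowed triples | $d$ | $t$ | Differences |
|:--|:-:|:-:|:-:|
| all except $\{1,1,1\}$ | 0 | $\{1,1,0\}$ | $\{1,1,0\}$ |
| all except $\{0,0,0\}$ | 1 | $\{0,0,1\}$ | $\{-1,-1,0\}$ |
| all except $\{0,0,1\}$ | 1 | $\{0,0,0\}$ | $\{-1,-1,-1\}$ |

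## 7. Conclusions

We have classified the binary VCSPs obtained by restricting the costs among assignments to distinct variables. The classification covers all hereditary classes over a finite set of finite costs, all hereditary classes of CSPs with soft unary constraints, and all classes defined by triangles over a finite set of costs. Ladders and bad flocks are the only sources of hardness. In all other cases the signed joint-winner property holds up to boundedly many types, which makes matching and JWP parts of one tractable class.

Several questions remain. We have not settled all tame classes in which infinite binary costs and unbounded unary costs occur together; Lemma 5.3 is the only step that fails there. Outside the CSP case, we do not treat exponentially large unary costs. Unlike the reductions of Cooper and Živný (2012), ours use unary costs, and we do not cover their classifications over infinite sets of costs. Finally, the exponent of our algorithm comes from Ramsey's theorem and is very large.
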